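\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}

\title{Sharp interior point selections at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $m$ simplices spanned by $n$ points in general position in $\rr^d$, how many of them must have a common interior point? We answer this question for all $n$ and $m$, up to factors depending only on $d$.

The answer has three regimes in even dimensions and four in odd dimensions. It settles a question of Rubin on the second selection lemma, affirmatively for $d=3$ and negatively for $d\ge 4$. It also determines the order of the number of points needed to pierce all but a given fraction of the simplices spanned by $n$ points.
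\end{abstract}

MSC2020 Classification: 52C10, 52A35

Keywords: Second selection lemma, Geometric hypergraphs, Piercing numbers

\section{Introduction}

The selection lemmas of discrete geometry say that the simplices spanned by a finite set cannot avoid overlapping heavily. The first one, due to Boros and F\"uredi \cite{BF84} and B\'ar\'any \cite{Bar82}, finds a point in a fixed fraction of all the simplices. The second one deals with an arbitrary family of them, and is a basic tool for bounding the number of halving hyperplanes \cite{BFL90, ABFK92}. In this paper we find the correct order of magnitude in the second selection lemma, at every density, when the selected point has to be interior to the simplices.

We fix $d\ge 2$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that depends only on $d$, and $f\asymp g$ if $f\lesssim g\lesssim f$. A set $P\subset\rr^d$ is in \textit{general position} if any $d+1$ of its points are affinely independent. A \textit{simplex} of $P$ is a subset of $d+1$ points, which we identify with its convex hull. A point \textit{pierces} a simplex if it lies in its interior. For a family $\ff$ of simplices, $\depth(\ff)$ is the largest number of members pierced by a single point.

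\begin{problem}[Interior point selection]\label{problem-main}
For $1\le m\le\binom{n}{d+1}$, find the smallest value $S(n,m,d)$ of $\depth(\ff)$ among all families $\ff$ of $m$ simplices of a set of $n$ points in general position in $\rr^d$.
\end{problem}

We call $\eps=m/\binom{n}{d+1}$ the \textit{density} of the family. Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK92} found a point in $\gtrsim\eps^{\beta}n^{d+1}$ of the simplices, with $\beta=(4d+1)^{d+1}$. Rubin \cite{Rub24} showed that any $\beta>(d^4+d)(d+1)$ works. In the plane, $\beta=3$ was known up to logarithmic factors \cite{ACE91, NS09}. The optimal exponent was recently obtained by Cao, Qi and Wang.

\begin{theorem}[Cao, Qi and Wang 2026 {\cite[Theorem 1.1]{CQW26}}]\label{theorem-cqw}
For all $n$ and $m$ we have $S(n,m,d)\gtrsim m^{d+1}/n^{d(d+1)}$.
\end{theorem}

They also solved the version of Problem \ref{problem-main} in which boundary points count. There the answer has order $1+m/n+m^{d+1}/n^{d(d+1)}$, where the term $m/n$ comes from selecting a vertex. This determines the order of $S(n,m,d)$ for $\eps\ge n^{-1/d}$. They proved that $S(n,m,2)$ obeys the same formula for all $m$, and that the formula fails for interior points when $d\ge3$. Our main result settles the remaining cases.

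\begin{theorem}\label{theorem-main}
Let $d\ge2$ and $1\le m\le\binom{n}{d+1}$. If $d$ is even, then
\[
S(n,m,d)\asymp 1+\frac{m}{n^{d/2}}+\frac{m^{d+1}}{n^{d(d+1)}}.
\]
If $d$ is odd, then
\[
S(n,m,d)\asymp 1+\frac{m}{n^{(d+1)/2}}+\frac{m^2}{n^{(3d+1)/2}}+\frac{m^{d+1}}{n^{d(d+1)}}.
\]
\end{theorem}

Each term dominates in some range. For tetrahedra in $\rr^3$ the answer is successively $1$, $m/n^2$, $m^2/n^5$ and $m^4/n^{12}$, with transitions at $m=n^2$, $n^3$ and $n^{7/2}$. The last transition takes place at density $n^{-1/2}$ in every dimension.

Rubin asked whether for every $\eps\ge1/n$ there are families of density $\eps$ and depth $\lesssim\eps^dn^{d+1}$ (see \cite[Section 5.3, question 3]{Rub24}; we follow the formulation in \cite{CQW26}). The examples of Cao, Qi and Wang answer this for $d=2$. For $d\ge3$ they leave open the range $1/n\le\eps<n^{-1/(d-1)}$. Theorem \ref{theorem-main} gives a complete answer.

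\begin{corollary}\label{corollary-rubin}
Let $J=\lfloor d/2\rfloor$, $1/n\le\eps\le1$ and $m=\lceil\eps\binom{n}{d+1}\rceil$. Then
\[
S(n,m,d)\asymp\eps^{d+1}n^{d+1}\left(1+\frac{1}{\eps^2n}\right)^{J}.
\]
In particular, $S(n,m,d)\lesssim\eps^dn^{d+1}$ if and only if $\eps\gtrsim n^{-J/(2J-1)}$. Rubin's question has a positive answer for $d=3$ and a negative answer for every $d\ge4$.
\end{corollary}

A second consequence concerns piercing numbers. For $0\le\delta\le1/2$, let $\tau(n,\delta,d)$ be the smallest integer such that, for any $n\ge d+1$ points in general position in $\rr^d$, that many points suffice to pierce all but at most $\delta\binom{n}{d+1}$ of their simplices. Katchalski and Meir \cite{KM88} proved that $\tau(n,0,2)=2n-5$. Cao, Qi and Wang \cite[Corollary 4.2]{CQW26} proved that for $\delta>0$ the maximum over $n$ has order $\delta^{-d}$. We obtain the order in both parameters, with the convention $1/0=\infty$.

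\begin{theorem}\label{theorem-piercing}
For $d\ge2$ and $0\le\delta\le1/2$ we have
\[
\tau(n,\delta,d)\asymp
\begin{cases}
\min\{\delta^{-d},\ n^{d/2}\} & \text{if $d$ is even,}\\
\min\{\delta^{-d},\ \delta^{-1}n^{(d-1)/2},\ n^{(d+1)/2}\} & \text{if $d$ is odd.}
\end{cases}
\]
\end{theorem}

Theorem \ref{theorem-cqw} is the only result we use without proof. The other lower bounds are proved in section \ref{section-lower}. For the upper bounds we use the configuration of \cite[Section 3]{CQW26}, whose points lie on a cycle of edges of a simplex. That configuration is degenerate, and moving it into general position can turn common boundary points into common interior points. In section \ref{section-cyclic} we bound the depth of all its small perturbations at once, by an induction that shortens the cycle by two at each step.

We deduce Theorem \ref{theorem-main} in section \ref{section-upper} and Theorem \ref{theorem-piercing} in section \ref{section-piercing}. Section \ref{section-remarks} collects some remarks and open problems.

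\section{Selections near small faces}\label{section-lower}

This section provides the middle terms of Theorem \ref{theorem-main}.

\begin{theorem}\label{theorem-lower}
Let $P$ be a set of $n$ points in general position in $\rr^d$, and let $\ff$ be a family of $m$ of its simplices.
\begin{enumerate}
\item[(i)] There is a set of $\lesssim n^{\lceil d/2\rceil}$ points that pierces every simplex of $P$. In particular, $\depth(\ff)\gtrsim m/n^{\lceil d/2\rceil}$.
\item[(ii)] If $d$ is odd, then $\depth(\ff)\gtrsim m^2/n^{(3d+1)/2}$.
\end{enumerate}
\end{theorem}

Part (i) is the direct extension of the planar argument of Katchalski and Meir \cite{KM88}, which places two points next to each point of $P$. For part (ii) we count pairs of simplices with a common face, a familiar step in crossing bounds for geometric hypergraphs (see \cite{DP98}), and combine this with a parity argument.

For $p\in\rr^d$ write $\bar p=(p,1)\in\rr^{d+1}$. Given a simplex $\sigma$ and a vector $\xi\in\rr^{d+1}$, there is a unique expression $\xi=\sum_{p\in\sigma}\lambda_p\bar p$. We define
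\[
A(\sigma,\xi)=\{p\in\sigma:\lambda_p\le0\}.
\]
Both parts rest on the next lemma.

\begin{lemma}\label{lemma-face}
For every $\xi\in\rr^{d+1}$ and every $A\subset P$, there is a point that pierces all the simplices $\sigma$ of $P$ with $A(\sigma,\xi)=A$.
\end{lemma}

\begin{proof}
We may assume there is such a simplex. If $M$ is large enough, the vector $\xi+M\sum_{p\in A}\bar p$ has only positive coefficients in the basis $\{\bar p:p\in\sigma\}$, for each of the finitely many simplices in question. Its last coordinate is the sum of these coefficients, so it is a positive multiple of $\bar z$ for some $z\in\rr^d$. The point $z$ has positive barycentric coordinates in all those simplices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-lower}]
For (i), take $\xi$ outside the linear span of any $d$ of the vectors $\bar p$. For every simplex $\sigma$, the sets $A(\sigma,\xi)$ and $A(\sigma,-\xi)$ partition $\sigma$. One of them has at most $\lfloor(d+1)/2\rfloor=\lceil d/2\rceil$ elements. It is therefore enough to apply Lemma \ref{lemma-face} to $\xi$ and to $-\xi$, with every set $A$ of at most that size.

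For (ii) we may assume that $m\ge n^d$, since otherwise the bound follows from (i). Call a pair $(\sigma,y)$ with $\sigma\in\ff$ and $y\in P\setminus\sigma$ \textit{good} if $|A(\sigma,\bar y)|\le(d-1)/2$.

Suppose that two members $\sigma=F\cup\{x\}$ and $\sigma'=F\cup\{y\}$ of $\ff$ share a facet $F$ and lie on the same side of it. Then
\[
\bar y=\alpha\bar x+\sum_{p\in F}\beta_p\bar p
\qquad\text{and}\qquad
\bar x=\frac1\alpha\bar y-\sum_{p\in F}\frac{\beta_p}{\alpha}\bar p
\]
for some $\alpha>0$. By general position, no $\beta_p$ is zero. Thus $A(\sigma,\bar y)$ and $A(\sigma',\bar x)$ partition $F$. Since $|F|=d$ is odd, one of the pairs $(\sigma,y)$ and $(\sigma',x)$ is good.

There are $B=2\binom nd$ ways to choose $d$ points of $P$ and a side of their hyperplane. Each member of $\ff$ gives $d+1$ of these choices, and $(d+1)m\ge2B$. By the Cauchy--Schwarz inequality, the number of pairs $\{\sigma,\sigma'\}$ as above is at least
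\[
\frac12\left(\frac{(d+1)^2m^2}{B}-(d+1)m\right)\ge\frac{(d+1)^2m^2}{4B}.
\]
A good pair $(\sigma,y)$ comes from at most $d+1$ of them, one for each facet of $\sigma$. Hence there are $\gtrsim m^2/n^d$ good pairs.

Now choose uniformly at random a point $y\in P$ and a set $A\subset P$ with at most $(d-1)/2$ elements. There are $\lesssim n^{(d+1)/2}$ outcomes. The expected number of $\sigma\in\ff$ with $A(\sigma,\bar y)=A$ is therefore $\gtrsim m^2/n^{d+(d+1)/2}$. We fix an outcome that attains this bound and apply Lemma \ref{lemma-face}.
\end{proof}

\section{Cyclic systems and their perturbations}\label{section-cyclic}

Let $q,K,L$ be positive integers. A \textit{cyclic system} of length $q$ with parameters $K,L$ is a list $T_1,\dots,T_q$ of sets of positive real numbers such that
\begin{itemize}
\item each $T_i$ has at most $L$ elements, and
\item any two elements $s<t$ of the same $T_i$ satisfy $t/s\ge2^{1/K}$.
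\end{itemize}
Indices are taken modulo $q$. To each $t\in T_i$ we assign the vector
\[
v_i(t)=e_i+te_{i+1}\in\rr^q.
\]
An \textit{$\eta$-perturbation} of the system is a choice of vectors $u_i(t)\in\rr^q$, for all $i$ and all $t\in T_i$, with $\|u_i(t)-v_i(t)\|_\infty\le\eta$. A tuple $(t_1,\dots,t_q)\in T_1\times\dots\times T_q$ is \textit{admissible} if
\[
1\le t_1t_2\cdots t_q<2.
\]
Once a perturbation is fixed, we say that the tuple \textit{covers} $z\in\rr^q$ if $z=\sum_ic_iu_i(t_i)$ for some strictly positive $c_1,\dots,c_q$.

\begin{theorem}\label{theorem-cyclic}
For every $q$ there is a constant $C_q$ with the following property. For each cyclic system of length $q$ with parameters $K,L$ there is an $\eta>0$ such that, for every $\eta$-perturbation and every $z\in\rr^q$, the following statements hold.
\begin{enumerate}
\item[(i)] At most $C_qK^q(1+L/K^2)^{\lfloor(q-1)/2\rfloor}$ admissible tuples cover $z$.
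\item[(ii)] Suppose that $q$ is even and $K=1$. For any numbers $h_1,\dots,h_{q/2}$, at most $C_q$ admissible tuples with $t_{2j-1}t_{2j}=h_j$ for all $j$ cover $z$.
\end{enumerate}
\end{theorem}

It is important that $\eta$ does not depend on $z$. The proof uses two lemmas. The first one shows that $z$ restricts two consecutive entries of any tuple that covers it. The rescaling in its proof, and the use of the largest coefficient to get (a), come from \cite[Lemmas 3.1 and 3.2]{CQW26}.

\begin{lemma}\label{lemma-local}
For each cyclic system of length $q\ge2$ there is an $\eta>0$ such that the following holds for every $\eta$-perturbation. If an admissible tuple covers $z$, then there is an index $i$ with $z_i,z_{i+1}>0$ for which $\rho=t_iz_i/z_{i+1}$ satisfies
\begin{enumerate}
\item[(a)] $1/8\le\rho\le8$;
\item[(b)] if $\rho\le1-\frac1{2K}$, then $\displaystyle\frac{1-\rho}{2}\le\frac{z_{i+2}}{t_{i+1}z_{i+1}}\le10$;
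\item[(c)] if $\rho^{-1}\le1-\frac1{2K}$, then $\displaystyle\frac{1-\rho^{-1}}{2}\le\frac{t_{i-1}z_{i-1}}{z_i}\le10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\sum_{j=1}^q c_ju_j(t_j)$ with $c_j>0$, and extend $c_j$, $t_j$ and $z_j$ periodically to all integers $j$. Define $w_j$ for all integers $j$ by $w_1=1$ and $w_{j+1}=t_jw_j$, and put
\[
b_j=\frac{c_j}{w_j},\qquad y_j=\frac{z_j}{w_j}.
\]
Choose $i\in\{1,\dots,q\}$ so that $b=b_i$ is the largest of $b_1,\dots,b_q$. Since $b_j=t_1\cdots t_q\,b_{j+q}$, admissibility gives $0<b_j\le2b$ for all $j\ge1-q$. This includes all $j\ge-1$.

The $j$-th coordinate of $z$ satisfies
\[
|z_j-c_j-t_{j-1}c_{j-1}|\le\eta\sum_{l=1}^qc_l\le\eta\, b\sum_{l=1}^qw_l.
\]
Let $\theta=1/(24K)$. The numbers $w_j$ depend only on the tuple, and there are finitely many tuples. Dividing by $w_j$, we see that $\eta$ can be chosen in terms of the system alone so that
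\begin{equation}\label{eq-bidiagonal}
|y_j-b_j-b_{j-1}|\le\theta b\qquad\text{for }0\le j\le q+2.
\end{equation}

It follows that $y_i,y_{i+1}\in[b/2,4b]$ and $y_{i-1},y_{i+2}\le5b$. We also have
\[
\rho=\frac{y_i}{y_{i+1}},\qquad
\frac{z_{i+2}}{t_{i+1}z_{i+1}}=\frac{y_{i+2}}{y_{i+1}},\qquad
\frac{t_{i-1}z_{i-1}}{z_i}=\frac{y_{i-1}}{y_i}.
\]
This gives $z_i,z_{i+1}>0$, statement (a), and the upper bounds in (b) and (c).

For the lower bound in (b), inequality \eqref{eq-bidiagonal} yields
\[
y_{i+2}-y_{i+1}+y_i\ge b_{i+2}+b_{i-1}-3\theta b\ge-6\theta y_{i+1}.
\]
Thus $y_{i+2}/y_{i+1}\ge1-\rho-\frac1{4K}$, which is at least $(1-\rho)/2$ when $1-\rho\ge\frac1{2K}$. In the same way,
\[
y_{i-1}-y_i+y_{i+1}\ge b_{i-2}+b_{i+1}-3\theta b\ge-6\theta y_i
\]
gives the lower bound in (c).
\end{proof}

The second lemma removes two consecutive entries once they are known. Let $q\ge3$, and fix an index $i$ and elements $s\in T_i$ and $s'\in T_{i+1}$. The \textit{contraction} of the system at $(i,s,s')$ is obtained by deleting $T_i$ and $T_{i+1}$ and replacing $T_{i-1}$ by $ss'T_{i-1}$. It is a cyclic system of length $q-2$ with the same parameters.

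A tuple with $t_i=s$ and $t_{i+1}=s'$ is contracted likewise: we delete these two entries and multiply $t_{i-1}$ by $ss'$. This operation is injective on such tuples. It preserves the product of the entries, and hence admissibility.

\begin{lemma}\label{lemma-contraction}
Fix a cyclic system of length $q\ge3$, a triple $(i,s,s')$ as above, and $\eta'>0$. If $\eta$ is small enough, then for every $\eta$-perturbation there are a linear map $\pi:\rr^q\to\rr^{q-2}$ and an $\eta'$-perturbation of the contracted system with the following property. Whenever a tuple with $t_i=s$ and $t_{i+1}=s'$ covers a vector $z$, its contraction covers $\pi(z)$.
\end{lemma}

\begin{proof}
Identify $\rr^{q-2}$ with the span $E$ of the vectors $e_j$ with $j\ne i,i+1$, kept in their cyclic order. The vectors $v_i(s)=e_i+se_{i+1}$ and $v_{i+1}(s')=e_{i+1}+s'e_{i+2}$ span a complement of $E$. The projection $\pi_0$ onto $E$ along this complement satisfies
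\[
\pi_0(e_{i+1})=-s'e_{i+2},\qquad\pi_0(e_i)=ss'e_{i+2}.
\]
Therefore $\pi_0(v_{i-1}(t))=e_{i-1}+tss'e_{i+2}$, and $\pi_0$ fixes $v_j(t)$ for $j\ne i-1,i,i+1$. These images are exactly the vectors of the contracted system.

For small $\eta$, the vectors $u_i(s)$ and $u_{i+1}(s')$ also span a complement of $E$. Let $\pi$ be the projection onto $E$ along it. As $\eta\to0$, the map $\pi$ tends to $\pi_0$ uniformly over all $\eta$-perturbations. So, if $\eta$ is small enough, the vectors $\pi(u_j(t))$ with $j\ne i,i+1$ form an $\eta'$-perturbation of the contracted system. Finally, $z=\sum_jc_ju_j(t_j)$ implies $\pi(z)=\sum_{j\ne i,i+1}c_j\pi(u_j(t_j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-cyclic}]
We use induction on $q$. The separation condition gives
\begin{equation}\label{eq-count}
|T_i\cap[\alpha,\beta]|\le1+K\log_2(\beta/\alpha)\qquad\text{for }0<\alpha\le\beta.
\end{equation}
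In particular, if all entries but one of an admissible tuple are known, there are at most $2K$ options for the missing one. This settles $q=1$.

For $q=2$, take $\eta$ from Lemma \ref{lemma-local}. For each of the two possible indices $i$, statement (a) and \eqref{eq-count} leave at most $7K$ values for $t_i$. The other entry has at most $2K$ values in (i), and is determined in (ii).

Let $q\ge3$. The system has finitely many contractions, and the induction hypothesis provides a value $\eta'$ for each of them. Choose $\eta$ so small that Lemma \ref{lemma-local} applies, and Lemma \ref{lemma-contraction} applies to every contraction with its $\eta'$. Fix an $\eta$-perturbation and a vector $z$.

To prove (i), we construct a list of $O(q(K^2+L))$ triples $(j,s,s')$ such that every admissible tuple covering $z$ has $t_j=s$ and $t_{j+1}=s'$ for some triple in the list. Fix the index $i$ of Lemma \ref{lemma-local}. The number $\rho$ is then a fixed positive multiple of $t_i$. There are three cases.

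\begin{itemize}
\item Suppose that both $\rho$ and $\rho^{-1}$ exceed $1-\frac1{2K}$. Since $1-\frac1{2K}\ge2^{-1/K}$, there are at most three such values of $t_i$. We allow every value of $t_{i+1}$, which gives at most $3L$ triples.

\item Suppose that $1/8\le\rho\le1-\frac1{2K}$. Let $\rho_1>\rho_2>\dots$ be the values in this range that correspond to elements of $T_i$. There are at most $4K$ of them. Consecutive ones differ by at least $(2^{1/K}-1)/8\ge1/(16K)$, so $1-\rho_l\ge l/(16K)$. When $\rho=\rho_l$, statement (b) confines $t_{i+1}$ to an interval whose endpoints have ratio at most $320K/l$. By \eqref{eq-count}, the number of possible pairs $(t_i,t_{i+1})$ is at most
\[
\sum_{l=1}^{4K}\left(1+K\log_2\frac{320K}{l}\right)=O(K^2),
\]
where we used $\sum_{l=1}^{r}\ln(r/l)\le r$ with $r=4K$.

\item Suppose that $1/8\le\rho^{-1}\le1-\frac1{2K}$. The same count, with (c) in place of (b), leaves $O(K^2)$ possible pairs $(t_{i-1},t_i)$.
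\end{itemize}

This gives the list. By Lemma \ref{lemma-contraction} and the induction hypothesis, each triple accounts for at most $C_{q-2}K^{q-2}(1+L/K^2)^{\lfloor(q-3)/2\rfloor}$ admissible tuples covering $z$. Since $K^2+L=K^2(1+L/K^2)$, statement (i) follows.

For (ii), statement (a) leaves at most $7q$ options for the index $i$ and the entry $t_i$. If $i\in\{2j-1,2j\}$, the prescribed product $h_j$ then determines both $t_{2j-1}$ and $t_{2j}$. We contract at these two entries. The remaining pairs of entries still have prescribed products, as the only change is that the product of the cyclically preceding pair is multiplied by $h_j$. By Lemma \ref{lemma-contraction} and the induction hypothesis, there are at most $7qC_{q-2}$ tuples.
\end{proof}

\section{Families with small depth}\label{section-upper}

We now turn the tuples of the previous section into simplices. Part (i) of Theorem \ref{theorem-cyclic} deals with $m\gtrsim n^d$, and part (ii) with $m\lesssim n^d$.

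\begin{proof}[Proof of Theorem \ref{theorem-main}]
Every non-empty family has depth at least $1$, so the lower bounds follow from Theorems \ref{theorem-cqw} and \ref{theorem-lower}.

For the upper bounds we may assume that $n$ is large in terms of $d$. Let $q=d+1$ and $N=\lfloor n/(3q)\rfloor$. Fix $\gamma>0$, depending only on $d$, such that $(N/(2q))^d\ge\gamma n^d$. For integers $2\le r\le q$ and $1\le K\le N/2$, let $\mathcal T(r,K)$ be the cyclic system of length $r$ in which every set is
\[
T_i=\{2^{a/K}:a\in\mathbb Z,\ |a|\le N\}.
\]
Its parameters are $K$ and $L=2N+1$. A tuple with exponents $a_1/K,\dots,a_r/K$ is admissible exactly when $0\le a_1+\dots+a_r\le K-1$. Any integers $a_1,\dots,a_{r-1}$ of absolute value at most $N/(2q)$ can be completed in $K$ ways. Hence there are at least $K(N/(2q))^{r-1}$ admissible tuples.

In each construction below we have at most $n$ vectors in $\rr^q$, all with positive coordinate sum. We perturb them, as slightly as needed, so that any $q$ of them are linearly independent. We then scale them onto the hyperplane $x_1+\dots+x_q=1$, which we identify with $\rr^d$, and add further points to obtain $n$ points in general position. Different tuples give different simplices. A point of the hyperplane pierces a simplex if and only if it is a combination of the corresponding vectors with strictly positive coefficients.

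First suppose that $m\ge\gamma n^d$, and let $K=\lceil m/(\gamma n^d)\rceil\asymp m/n^d$. If $K>N/2$, then $m\asymp n^{d+1}$ and the trivial bound $S(n,m,d)\le m$ is enough. Otherwise, take any $m$ admissible tuples of $\mathcal T(q,K)$. With $J=\lfloor d/2\rfloor$, Theorem \ref{theorem-cyclic}(i) shows that the resulting family has depth
\[
\lesssim K^{d+1}\left(1+\frac n{K^2}\right)^J\asymp K^{d+1}+K^{d+1-2J}n^J.
\]
The first term has order $m^{d+1}/n^{d(d+1)}$. The second is $Kn^{d/2}\asymp m/n^{d/2}$ if $d$ is even, and $K^2n^{(d-1)/2}\asymp m^2/n^{(3d+1)/2}$ if $d$ is odd. This is the bound we wanted.

Now suppose that $m<\gamma n^d$, and let $k=\lceil d/2\rceil$. We construct a family of at least $\gamma n^d$ simplices that is partitioned into $Q\lesssim n^{d-k}$ classes, each of depth at most $C_{2k}$.

If $d$ is odd, then $q=2k$. Take all the admissible tuples of $\mathcal T(2k,1)$, and classify them by the $k$ products $t_{2j-1}t_{2j}$. Each product takes at most $4N+1$ values, and the $k$ products multiply to $1$. So there are at most $(4N+1)^{k-1}\lesssim n^{d-k}$ classes. Theorem \ref{theorem-cyclic}(ii) bounds the depth of each.

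If $d$ is even, then $q=2k+1$. Place the vectors of $\mathcal T(2k,1)$ in $\rr^{2k}\times\{0\}$ and add $N$ copies of $e_q$, which we call apexes. Perturb all these vectors as above. Our simplices consist of an admissible tuple and an apex, so there are at least $N(N/(2q))^{d-1}\ge\gamma n^d$ of them. We classify them by the apex and the products $t_{2j-1}t_{2j}$. This gives at most $N(4N+1)^{k-1}\lesssim n^{d-k}$ classes.

To bound the depth of such a class, project onto $\rr^{2k}\times\{0\}$ along its apex. If the perturbation is small enough, the images of the non-apex vectors form a perturbation of $\mathcal T(2k,1)$ to which Theorem \ref{theorem-cyclic} applies. When a point pierces a simplex of the class, the corresponding tuple covers the projection of that point. Hence the depth is again at most $C_{2k}$.

In both cases, the $\lceil mQ/(\gamma n^d)\rceil$ largest classes contain at least $m$ simplices. Any $m$ of these form a family of depth at most
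\[
C_{2k}\left\lceil\frac{mQ}{\gamma n^d}\right\rceil\lesssim1+\frac m{n^k},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-rubin}]
We have $m/n^d\asymp\eps n\ge1$. For either parity of $d$, Theorem \ref{theorem-main} becomes
\[
S(n,m,d)\asymp(\eps n)^{d+1}+(\eps n)^{d+1-2J}n^J,
\]
which is equivalent to the stated formula. The ratio of the right-hand side to $\eps^dn^{d+1}$ is $\eps+\eps^{1-2J}n^{-J}$. It is bounded exactly when $\eps\gtrsim n^{-J/(2J-1)}$. For $d=3$ we have $J=1$, so this covers every $\eps\ge1/n$. For $d\ge4$ and $\eps=1/n$, the ratio is at least $n^{J-1}\ge n$.
\end{proof}

\section{Piercing most simplices}\label{section-piercing}

Let $g(\delta)$ denote the minimum on the right-hand side of Theorem \ref{theorem-piercing}, which we regard as a function on $[0,1]$. In terms of the density $\eps=m/\binom n{d+1}$, Theorem \ref{theorem-main} says that
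\begin{equation}\label{eq-ratio}
\frac{m}{S(n,m,d)}\asymp\min\{m,g(\eps)\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem-piercing}]
The bound $\tau(n,\delta,d)\lesssim n^{\lceil d/2\rceil}$ is Theorem \ref{theorem-lower}(i). For the other upper bounds, let $\delta>0$ and choose points greedily, each piercing as many of the remaining simplices as possible. By \eqref{eq-ratio}, we spend $\lesssim g(\eps)$ points while the density of the remaining simplices lies in $(\eps,2\eps]$. We sum this over the values $\eps=\delta,2\delta,4\delta,\dots$ below $1$. Since $g(\eps)\le\eps^{-d}$, the total is $\lesssim\delta^{-d}$. If $d$ is odd we also have $g(\eps)\le\eps^{-1}n^{(d-1)/2}$, so the total is $\lesssim\delta^{-1}n^{(d-1)/2}$.

For the lower bound we may assume that $n$ is large. Let
\[
m=\max\left\{\left\lceil2\delta\binom n{d+1}\right\rceil,\ n^{\lceil d/2\rceil}\right\},
\]
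and take a family of $m$ simplices with depth $S(n,m,d)$. Its density satisfies $\eps\lesssim\max\{\delta,1/n\}$. The function $g$ is non-increasing, equals $n^{\lceil d/2\rceil}$ on $[0,1/n]$, and changes by a bounded factor when its argument does. Thus $\min\{m,g(\eps)\}\gtrsim g(\delta)$. A set that pierces all but $\delta\binom n{d+1}$ simplices pierces at least $m/2$ members of our family. By \eqref{eq-ratio}, it has $\gtrsim g(\delta)$ points.
\end{proof}

\section{Remarks}\label{section-remarks}

Theorems \ref{theorem-main} and \ref{theorem-piercing} remain true if we only consider sets in convex position. Before the perturbation, all the points of section \ref{section-upper} lie on the boundary of a simplex, and Theorem \ref{theorem-cyclic} allows any sufficiently small perturbation. We can therefore move them to distinct points on a strictly convex surface close to that boundary. We put the extra points on the same surface, and only then pass to general position.

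For $\delta=0$, the proof of Theorem \ref{theorem-lower}(i) also gives the leading constant. Let $k=\lceil d/2\rceil$. It uses $(2+o(1))\binom nk$ points if $d$ is even. If $d$ is odd, the sets $A$ of size $k$ are only needed for one of $\xi$ and $-\xi$, so $(1+o(1))\binom nk$ points suffice. In both cases this is asymptotic to the number $f$ of facets of the cyclic $(d+1)$-polytope with $n$ vertices. A generic Schlegel diagram of that polytope has $f-1$ simplices with disjoint interiors, so $\tau(n,0,d)=(1+o(1))f$. In the plane, $f-1=2n-5$ is the exact value.

\begin{problem}
Determine whether $\tau(n,0,d)=f-1$ for $d\ge3$.
\end{problem}

Finally, one may pierce simplices of lower dimension with flats. By taking a generic projection, any $m$ simplices of dimension $d$ spanned by $n$ points in general position in $\rr^{d+j}$ admit a $j$-flat that crosses the relative interiors of at least $S(n,m,d)$ of them. Our examples control only one projection, and a good choice of direction might give more.

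\begin{problem}
For $j\ge1$ and all $n$ and $m$, find the order of the number of such simplices that can always be crossed by a single $j$-flat.
\end{problem}

\end{document}
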